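\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\newcommand{\oz}{\overline{z}}
\renewcommand{\arraystretch}{1.6}

\title{Asymptotics of quadrant walks via the ballot theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Of the 79 models of short step walks in the quarter plane, 23 have D-finite generating functions. Bostan and Kauers guessed their asymptotics, and Melczer and Wilson completed the proof by applying analytic combinatorics in several variables to 19 of them. We give an elementary proof for all 23. For 16 models, two applications of the ballot theorem write the number of quadrant walks as a sum of positive terms over unrestricted walks, and the asymptotics follow from the classical local limit theorem. Three more models satisfy similar identities. The same calculation counts the walks in these 19 models that end on either axis or at the origin. The four algebraic models are treated by a shortened form of the invariant method and a Tauberian theorem. Every constant is obtained by hand.
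\end{abstract}

\maketitle

\section{Introduction}

Walks confined to the quarter plane have become a testing ground for methods from algebra, analysis, probability and symbolic computation. A \emph{model} is a step set $\mS\subseteq\{\pm1,0\}^2\setminus\{(0,0)\}$. Let $c_{i,j,n}$ count the walks of $n$ steps from $(0,0)$ to $(i,j)$ that stay in $\mathbb{N}^2$, and put
\[ C(x,y,t)=\sum_{i,j,n\ge0}c_{i,j,n}x^iy^jt^n,\qquad c_n(a,b)=[t^n]C(a,b,t)\quad\text{for } a,b\in\{0,1\}. \]
Thus $c_n(1,1)$ counts all quadrant walks of length $n$, and the other three numbers count those ending on an axis or at the origin. Bousquet-M\'elou and Mishna~\cite{BoMi10} reduced the problem to 79 models and proved that the generating function (GF) $C$ is D-finite for 22 of them. Bostan and Kauers~\cite{BoKa10} added a 23rd. Table~\ref{tab:main} shows the asymptotics of these models, which were guessed in~\cite{BoKa09} apart from the dependence of three constants on parity.

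\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|r|l|c||r|l|c|}
\hline
\# & $\mS$ & $c_n(1,1)$ & \# & $\mS$ & $c_n(1,1)$\\ \hline
1 & N,S,E,W & $\frac4\pi\frac{4^n}{n}$ &
13 & N,NE,NW,E,W,S & $\frac{2\sqrt3}{3\sqrt\pi}\frac{6^n}{\sqrt n}$\\
2 & NE,NW,SE,SW & $\frac2\pi\frac{4^n}{n}$ &
14 & all but S & $\frac{\sqrt7}{3\sqrt{3\pi}}\frac{7^n}{\sqrt n}$\\
3 & all but E,W & $\frac{\sqrt6}\pi\frac{6^n}{n}$ &
15 & N,W,SE & $\frac{3\sqrt3}{2\sqrt\pi}\frac{3^n}{n^{3/2}}$\\
4 & all eight & $\frac8{3\pi}\frac{8^n}{n}$ &
16 & all but NE,SW & $\frac{3\sqrt3}{2\sqrt\pi}\frac{6^n}{n^{3/2}}$\\
5 & NE,W,S & $\frac{2\sqrt2}{\Gamma(1/4)}\frac{3^n}{n^{3/4}}$ &
17 & N,SE,SW & $\frac{\langle24\sqrt2,\,32\rangle}{\pi}\frac{(2\sqrt2)^n}{n^2}$\\
6 & N,E,SW & $\frac{3\sqrt3}{\sqrt2\,\Gamma(1/4)}\frac{3^n}{n^{3/4}}$ &
18 & N,S,SE,SW & $\frac{\langle12\sqrt3,\,18\rangle}{\pi}\frac{(2\sqrt3)^n}{n^2}$\\
7 & all but NW,SE & $\frac{\sqrt{6\sqrt3}}{\Gamma(1/4)}\frac{6^n}{n^{3/4}}$ &
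19 & N,E,W,SE,SW & $\frac{2\sqrt2A^{7/2}}{\pi}\frac{(2A)^n}{n^2}$\\
8 & NE,E,SW,W & $\frac{4\sqrt3}{3\Gamma(1/3)}\frac{4^n}{n^{2/3}}$ &
20 & NE,NW,S,SE,SW & $\frac{\langle12\sqrt{30},\,144/\sqrt5\rangle}{\pi}\frac{(2\sqrt6)^n}{n^2}$\\
9 & NE,NW,S & $\frac{\sqrt3}{2\sqrt\pi}\frac{3^n}{\sqrt n}$ &
21 & N,E,W,S,SE,SW & $\frac{\sqrt3B^{7/2}}{2\pi}\frac{(2B)^n}{n^2}$\\
10 & N,NE,NW,S & $\frac{4}{3\sqrt\pi}\frac{4^n}{\sqrt n}$ &
22 & all but N & $\frac{\sqrt{6(379+156\sqrt6)K^7}}{5\sqrt{95}\,\pi}\frac{(2K)^n}{n^2}$\\
11 & NE,NW,E,W,S & $\frac{\sqrt5}{2\sqrt{2\pi}}\frac{5^n}{\sqrt n}$ &
23 & E,SE,W,NW & $\frac8\pi\frac{4^n}{n^2}$\\
12 & N,NE,NW,SE,SW & $\frac{\sqrt5}{3\sqrt{2\pi}}\frac{5^n}{\sqrt n}$ &&&\\
\hline
\end{tabular}
\smallskip
\caption{The 23 D-finite models, numbered as in~\cite{MeWi16}. Here $A=1+\sqrt2$, $B=1+\sqrt3$, $K=1+\sqrt6$, and $\langle\kappa_0,\dots,\kappa_{k-1}\rangle$ stands for $\kappa_{n\bmod k}$.}
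\label{tab:main}
\end{table}

The hard part is the leading constant. The differential equations proved in~\cite{BCHKP17} leave a connection problem to be solved. Comparison with half-plane models~\cite{JMY} addresses only the exponential growth. Limit theorems for random walks in cones~\cite{DeWa15,Du14,NgWa26} express the constant through a harmonic function that is not explicit in general.

Melczer and Wilson~\cite{MeWi16}, building on~\cite{MeMi16}, completed the proof of Table~\ref{tab:main} and also treated walks returning to the boundary. Their argument is developed in~\cite{MeWi19} and extended in~\cite{KrMe24}, and we know of no simpler one in the literature. They write 19 of the GFs as diagonals of rational functions, stratify the singular varieties, locate the minimal critical points, and compute a saddle-point expansion at each. The first term of that expansion often vanishes, so higher terms are needed. They quote the algebraic models 5--8 from earlier work.

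\subsection{Our Contribution}
We give a short proof of all of these asymptotics, including those of models 5--8.

\begin{theorem}\label{thm:main}
For each of the 23 models, $c_n(1,1)$ has the asymptotics in Table~\ref{tab:main}. For each of the 19 models other than 5--8, the numbers $c_n(0,1)$, $c_n(1,0)$ and $c_n(0,0)$ have the asymptotics in Table~\ref{tab:boundary}.
\end{theorem}

The main idea is to remove the boundary exactly, before estimating anything. The 16 models 1--4, 9--14 and 17--22 are symmetric over the $y$-axis. For them, we may count all unrestricted walks ending at $(i,j)$, provided that a walk with $R$ rightward and $U$ upward steps is given the weight $\frac{i+1}{R+1}\cdot\frac{j+1}{U+1}$. We have not found this identity in the literature. Since $R$ and $U$ are concentrated and the weights are positive, the first-order Gaussian approximation then suffices. It handles every drift and every boundary condition in one calculation. The \emph{sporadic} models 15, 16 and 23 reduce to unrestricted walks in a similar way. For the algebraic models we follow Bernardi, Bousquet-M\'elou and Raschel~\cite{BBR21}, but go directly to the one series $C(1,1,t)$ and study it only for real $t$. No result on quadrant walks is assumed.

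Section~\ref{sec:exact} proves the exact identities, and Section~\ref{sec:tools} states the three textbook limit theorems we use. Sections~\ref{sec:asm} and~\ref{sec:boundary} prove Theorem~\ref{thm:main} for the 19 transcendental models, and Section~\ref{sec:alg} for the other four. Section~\ref{sec:conc} comments on the scope of the method.

\section{Ballot Identities for Quadrant Walks}
\label{sec:exact}

Write $\ox=1/x$ and $S=S(x,y)=\sum_{(i,j)\in\mS}x^iy^j$. A \emph{free} walk starts at the origin, takes steps in $\mS$, and is otherwise unrestricted. The number of free walks of length $n$ ending at $(i,j)$ is $f_{i,j,n}=[x^iy^j]S^n$.

Consider the orderings of $r$ terms $+1$, of $r-i$ terms $-1$, and of any given number of zeros, where $0\le i\le r$. By reflection, the proportion of them with no negative partial sum is
\begin{equation}\label{eq:ballot}
1-\binom{2r-i}{r+1}\Big/\binom{2r-i}{r}=\frac{i+1}{r+1}.
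\end{equation}
This is Bertrand's ballot theorem. For a walk $w$, let $R(w)$ and $U(w)$ count the steps whose first, respectively second, coordinate is $+1$.

\begin{prop}\label{prop:ballot}
If $\mS$ is symmetric over the $y$-axis and $i,j\ge0$, then
\[ c_{i,j,n}=\sum_w\frac{i+1}{R(w)+1}\cdot\frac{j+1}{U(w)+1}, \]
where $w$ runs over the free walks of length $n$ ending at $(i,j)$.
\end{prop}

\begin{proof}
Let $\mathcal H$ be the set of these walks that stay in the upper half-plane. Given $w\in\mathcal H$, permute the non-zero first coordinates of its steps and leave everything else in place. By symmetry the new steps lie in $\mS$, so the new walk is in $\mathcal H$, with the same value of $R$. Applying~\eqref{eq:ballot} to each orbit of this action gives
\[ c_{i,j,n}=\sum_{w\in\mathcal H}\frac{i+1}{R(w)+1}. \]
Now group the free walks by their multiset of steps. Within a group $R$ and $U$ are constant, and all orderings of the second coordinates occur equally often. By~\eqref{eq:ballot}, a proportion $(j+1)/(U+1)$ of the group lies in $\mathcal H$.
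\end{proof}

The first half of this proof is related to the step-flipping bijection with which Bousquet-M\'elou and Petkov\v{s}ek~\cite{BoPe03} proved these models D-finite.

\subsection{Identities for the sporadic models}
Let $V(i,j)=ij(i+j)$ for models 15 and 16, and $V(i,j)=ij(i+j)(i+2j)$ for model 23. The first case below is the hook length formula for three rows, and the third is equivalent to a closed form in~\cite{BoMi10}. One computation gives all three.

\begin{prop}\label{prop:sporadic}
For $i,j\ge0$,
\[ \frac{V(i+1,j+1)\,f_{i+1,j+1,n+3}}{(n+1)(n+2)(n+3)}=
\begin{cases}
c_{i,j,n} & \text{for model 15},\\
2c_{i,j,n}+\frac{n+3}{n+1}\,c_{i,j,n+1} & \text{for model 16},\\
(n+3)\,c_{i,j,n} & \text{for model 23}.
\end{cases} \]
\end{prop}

\begin{proof}
With $\alpha_k=z_k+\oz_k$ and $\beta_k=z_k-\oz_k$, set
\begin{align*}
(z_1,z_2,z_3)&=(y,x\oy,\ox), & \Omega&=(z_1-z_2)(z_1-z_3)(z_2-z_3) &&\text{for models 15 and 16},\\
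(z_1,z_2)&=(x,\ox y), & \Omega&=\beta_1\beta_2(\alpha_1-\alpha_2) &&\text{for model 23}.
\end{align*}
Then $S=\sum z_k$ for model 15, and $S=\sum\alpha_k$ for the other two.

We start with the reflection principle~\cite{GeZe92}. Take the involutions $z_2\leftrightarrow z_3$ and $z_1\leftrightarrow z_2$, or for model 23 the involutions $z_1\leftrightarrow z_2$ and $z_2\mapsto\oz_2$. They permute monomials, fix $S$ and negate $\Omega$. The first fixes $y$ and the second fixes $x$, so the coefficients of $\Omega S^n$ vanish on both axes. Its coefficients with positive exponents therefore obey the last-step recurrence of quadrant walks. The only term of $\Omega$ with both exponents positive is $xy$, so
\[ c_{i,j,n}=[x^{i+1}y^{j+1}]\,\Omega S^n. \]

Next regard the $z_k$ as independent and put $\theta_k=z_k\,\partial/\partial z_k$. Writing a determinant by its $k$th row, let $D=\det(\theta_k^2,\theta_k,1)$, or $D=\det(\theta_k^3,\theta_k)$ for model 23. By Vandermonde's formula, $D$ multiplies any monomial that specializes to $x^iy^j$ by $V(i,j)$. Since $e^{tS}$ is a product of functions of the separate $z_k$, the specialization of $e^{-tS}De^{tS}$ in the three cases is
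\begin{align*}
\det(t^2z_k^2+tz_k,\ tz_k,\ 1)&=t^3\,\Omega,\\
\det(t^2\beta_k^2+t\alpha_k,\ t\beta_k,\ 1)&=\bigl(t^3(S+2)+2t^2\bigr)\,\Omega,\\
\det(t^3\beta_k^3+3t^2\alpha_k\beta_k+t\beta_k,\ t\beta_k)&=(t^4S+3t^3)\,\Omega.
\end{align*}
The second line uses $z_1z_2z_3=1$, which gives $\beta_1-\beta_2=(z_1-z_2)(1+z_3)$, $\prod(1+z_k)=S+2$ and $\det(\alpha_k,\beta_k,1)=2\det(z_k,1,\oz_k)=2\Omega$. The third uses $\beta_k^2=\alpha_k^2-4$. Now multiply by $e^{tS}$ and compare coefficients of $x^{i+1}y^{j+1}t^{n+3}$.
\end{proof}

\section{Classical Limit Theorems}
\label{sec:tools}

Give each step of $\mS$ a positive probability, and let $p_n(z)$ be the probability that $n$ independent steps sum to $z$. Let $m$ be the mean step, and $\phi$ the centred normal density with the covariance of one step. In each of our models, the differences of steps generate a lattice $\Lambda$ of finite index $g$ in $\mathbb{Z}^2$. Fix $s\in\mS$ and put
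\[ \chi_n(z)=\begin{cases} g&\text{if } z\in ns+\Lambda,\\ 0&\text{otherwise},\end{cases}
\qquad\qquad \hat z=\frac{z-nm}{\sqrt n}. \]
No walk of length $n$ ends where $\chi_n$ vanishes. Since $g\mathbb{Z}^2\subseteq\Lambda$, the function $\chi_n(i,j)$ has period $g$ in each of $i$, $j$ and $n$. Its mean over $(i,j)$ is $1$. We use the following facts.

\begin{enumerate}
\item \emph{Hoeffding's inequality}~\cite{Ho63}. A sum of $n$ independent random variables with values in $[-1,1]$ differs from its mean by $\lambda$ or more with probability at most $2e^{-\lambda^2/(2n)}$.
\item \emph{The local limit theorem}~\cite[\S22]{BhRa76}. Uniformly in $z\in\mathbb{Z}^2$, we have $np_n(z)=\chi_n(z)\phi(\hat z)+o(1)$.
\item \emph{Karamata's Tauberian theorem}~\cite[XIII.5, Theorem 5]{Fe71}. Let $a_n\ge0$ be monotone and $\kappa,\gamma>0$. If $\sum a_nt^n\sim\kappa(1-t)^{-\gamma}$ as $t\uparrow1$, then $a_n\sim\kappa n^{\gamma-1}/\Gamma(\gamma)$.
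\end{enumerate}

A standard argument makes the error in the local limit theorem summable.

\begin{lemma}\label{lem:llt}
There is $c>0$ such that $np_n(z)=\chi_n(z)\phi(\hat z)+o(1)\,e^{-c|\hat z|^2}$, uniformly in $z$.
\end{lemma}

\begin{proof}
If the walk ends at $z$, the sum of one of its two halves is at distance at least $\sqrt n\,|\hat z|/2$ from its mean. By Hoeffding's inequality this has probability $O(e^{-2c|\hat z|^2})$ for small $c>0$. Given that half, the other must have a prescribed sum, which has probability $O(1/n)$ by the local limit theorem. So for small $c$ the error in that theorem is both $o(1)$ and $O(e^{-2c|\hat z|^2})$. Take the geometric mean of the two bounds.
\end{proof}

Lemma~\ref{lem:llt} turns the sum of a polynomial against $p_n$, over a quadrant or a half-line, into a Riemann sum of mesh $n^{-1/2}$ for a Gaussian integral. The residue classes modulo $g$ carry asymptotically equal shares of such a sum. Hence $\chi_n$ may be replaced by its mean over the coordinates being summed.

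\section{Asymptotics}
\label{sec:asm}

\subsection{Models With a Symmetry}
Let $\mS$ be symmetric over the $y$-axis, with $u$ upward and $d$ downward steps. Fix $a,b\in\{0,1\}$ and put
\[ \rho=\begin{cases}1&\text{if $b=1$ and $u\ge d$},\\ \sqrt{d/u}&\text{otherwise},\end{cases}\qquad\qquad \mu=S(1,\rho). \]
Give the step $(i,j)$ probability $\rho^j/\mu$. This is Cram\'er's change of measure, used for cones in~\cite{DeWa15,Du14}, and the mean step is zero when $\rho=\sqrt{d/u}$. Let $1/\xi$ and $1/\eta$ be the probabilities of a rightward and of an upward step. Let $\chi^0_n(j)=\chi_n(0,j)$, let $\chi^1_n(j)$ be the mean of $\chi_n(i,j)$ over $i$, and let $\overline\chi^a_n$ be the mean of $\chi_n^a(j)$ over $j$. In particular $\overline\chi^1_n=1$. We use the convention $0^0=1$.

\begin{prop}\label{prop:sym}
With this notation,
\[ c_n(a,b)=\mu^n\Bigl(\frac{\xi}{2n}\Bigr)^{1-a}\times
\begin{cases}
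\dfrac{\sqrt{\xi\eta}}{\pi n}\,\bigl(\overline\chi^a_n+o(1)\bigr) & \text{if $b=1$ and $u=d$},\\[8pt]
\Bigl(1-\dfrac du\Bigr)\sqrt{\dfrac{\xi}{\pi n}}\,\bigl(\overline\chi^a_n+o(1)\bigr) & \text{if $b=1$ and $u>d$},\\[8pt]
\dfrac{\sqrt{\xi\eta^3}}{2\pi n^2}\Bigl(\displaystyle\sum_{j\ge0}(j+1)(b/\rho)^j\chi^a_n(j)+o(1)\Bigr) & \text{otherwise}.
\end{cases} \]
\end{prop}

\begin{proof}
Let $(X,Y)$ be the endpoint of the random free walk of length $n$. Each walk ending at height $j$ has probability $\rho^j\mu^{-n}$, so Proposition~\ref{prop:ballot} gives
\[ \frac{c_n(a,b)}{\mu^n}=\mathbb{E}\Bigl[a^X(b/\rho)^Y\,\frac{X+1}{R+1}\cdot\frac{Y+1}{U+1}\,;\ X,Y\ge0\Bigr]. \]
The integrand lies in $[0,1]$, because $X\le R$, $Y\le U$ and $b\le\rho$. Outside an event of probability $O(e^{-n^{1/3}/2})$, the counts $R$ and $U$ are within $n^{2/3}$ of $n/\xi$ and $n/\eta$. Hence
\begin{equation}\label{eq:frozen}
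\frac{c_n(a,b)}{\mu^n}=(1+o(1))\,\frac{\xi\eta}{n^2}\sum_{i,j\ge0}a^i(b/\rho)^j(i+1)(j+1)\,p_n(i,j)+O(e^{-n^{1/3}/2}).
\end{equation}
By symmetry $\mathbb{E}X=\mathbb{E}XY=0$. The main term of $p_n(i,j)$ in Lemma~\ref{lem:llt} is therefore $\chi_n(i,j)\gamma_1(i)\gamma_2(j)$, where $\gamma_1$ and $\gamma_2$ are the normal densities with the means and variances of $X$ and $Y$. Its contribution to~\eqref{eq:frozen} is $(1+o(1))\sum_{i,j\ge0}\chi_n(i,j)h_iv_j$, where
\[ h_i=\frac\xi n\,a^i(i+1)\gamma_1(i),\qquad v_j=\frac\eta n\,(b/\rho)^j(j+1)\gamma_2(j). \]

The variance of $X$ is $2n/\xi$. The sum over $i$ is a Riemann sum if $a=1$ and a single term if $a=0$. In both cases, uniformly in $j$,
\[ \sum_{i\ge0}\chi_n(i,j)h_i=\sqrt{\frac{\xi}{\pi n}}\,\Bigl(\frac{\xi}{2n}\Bigr)^{1-a}\bigl(\chi_n^a(j)+o(1)\bigr). \]
If $b=1$ and $u=d$, the same Riemann sum gives $\sum v_j\sim\sqrt{\eta/(\pi n)}$. If $b=1$ and $u>d$, then $\sum v_j\sim\eta\,\mathbb{E}Y/n=1-d/u$. In these two cases $\chi^a_n(j)$ averages to $\overline\chi^a_n$. In the remaining case $b/\rho<1$ and $Y$ is centred with variance $2n/\eta$, so
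\[ v_j=\frac{(\eta/n)^{3/2}}{2\sqrt\pi}\,(j+1)(b/\rho)^j\,e^{-\eta j^2/(4n)}, \]
and dominated convergence removes the exponential. This gives the three stated formulas.

Finally, the error in $p_n(i,j)$ is $o(1)$ times a product of two normal densities with the same means as $\gamma_1,\gamma_2$ and variance $n/(2c)$. Changing the variances by constant factors does not change the order of the sums above, so this error is absorbed in the $o(1)$ terms.
\end{proof}

It remains to substitute the parameters in Table~\ref{tab:param}, which are read from the step sets. Models 17--22 are the negatives of models 9--14, and share their parameters.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|l|}
\hline
\# & $r^2$ & $\mu$ & $\xi$ & $\eta$ & $L=\frac12\sqrt{\xi\eta^3}$ & $g$ & support of $\chi_n$\\ \hline
1 & $1$ & $4$ & $4$ & $4$ & $8$ & 2 & $i+j\equiv n \bmod 2$\\
2 & $1$ & $4$ & $2$ & $2$ & $2$ & 4 & $i\equiv j\equiv n \bmod 2$\\
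3 & $1$ & $6$ & $3$ & $2$ & $\sqrt6$ & 2 & $j\equiv n \bmod 2$\\
4 & $1$ & $8$ & $8/3$ & $8/3$ & $32/9$ & 1 & $\mathbb{Z}^2$\\
9, 17 & $1/2$ & $2\sqrt2$ & $4$ & $2$ & $2\sqrt2$ & 4 & $2i\mp j\equiv n \bmod 4$\\
10, 18 & $1/3$ & $2\sqrt3$ & $6$ & $2$ & $2\sqrt3$ & 2 & $j\equiv n \bmod 2$\\
11, 19 & $1/2$ & $2A$ & $2\sqrt2$ & $\sqrt2A$ & $\sqrt2A^{3/2}$ & 1 & $\mathbb{Z}^2$\\
12, 20 & $2/3$ & $2\sqrt6$ & $12/5$ & $2$ & $2\sqrt{30}/5$ & 2 & $j\equiv n \bmod 2$\\
13, 21 & $1/3$ & $2B$ & $2\sqrt3$ & $2B/\sqrt3$ & $2B^{3/2}/\sqrt3$ & 1 & $\mathbb{Z}^2$\\
14, 22 & $2/3$ & $2K$ & $\frac{2(24-\sqrt6)}{19}$ & $2K/\sqrt6$ & $\frac{(156+41\sqrt6)\,\omega}{285}$ & 1 & $\mathbb{Z}^2$\\
\hline
\end{tabular}
\smallskip
\caption{Parameters for $\rho=\sqrt{d/u}$, with $r=\min(\rho,1/\rho)$. The upper sign is for model 9. In the last row $\omega=\sqrt{23-3\sqrt6}$ and $L^2=\frac2{57}(197+67\sqrt6)$.}
\label{tab:param}
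\end{table}

\subsubsection{The Highly Symmetric Models}
Models 1--4 have $u=d$, so $c_n(1,1)\sim\sqrt{\xi\eta}\,|\mS|^n/(\pi n)$.

\subsubsection{The Negative Drift Models}
Models 17--22 have $u<d$ and $1/\rho=r$. For models 19, 21 and 22 we have $\chi_n=1$, so
\[ c_n(1,1)\sim\frac{L}{\pi(1-r)^2}\cdot\frac{\mu^n}{n^2}, \]
where $1/(1-r)$ is $\sqrt2A$, $\sqrt3B/2$ and $3+\sqrt6$ respectively. For model 22, this constant and the one in Table~\ref{tab:main} both have square $6(17693+7223\sqrt6)/(19\pi^2)$. For models 17, 18 and 20, $\chi_n^1(j)$ is $2$ when $j\equiv n\bmod2$ and $0$ otherwise, so
\[ c_n(1,1)\sim\frac{2L\,\langle1+r^2,\ 2r\rangle}{\pi(1-r^2)^2}\cdot\frac{\mu^n}{n^2}. \]

\begin{example}
For $\mS=\{\mathrm{N},\mathrm{SE},\mathrm{SW}\}$ the steps receive probabilities $\frac12,\frac14,\frac14$. Thus $\xi=4$, $\eta=2$ and $L=2\sqrt2$. With $r^2=\frac12$, the constant is $24\sqrt2/\pi$ for even $n$ and $32/\pi$ for odd $n$.
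\end{example}

\subsubsection{The Positive Drift Models}
\label{sec:pos}
Models 9--14 have $u>d$. For $b=1$ we take $\rho=1$, and then $\xi=3,4,\frac52,\frac52,3,\frac73$ respectively. With $d/u=r^2$ from Table~\ref{tab:param}, we get $c_n(1,1)\sim(1-d/u)\sqrt{\xi/(\pi n)}\,|\mS|^n$.

\subsection{The Sporadic Cases}
Give all steps the same probability, so that $m=0$. The support of $\chi_n$ is $j-i\equiv n\bmod3$ for model 15, all of $\mathbb{Z}^2$ for model 16, and $i\equiv n\bmod 2$ for model 23. In each case $\chi_{n+3}(i+1,j+1)=\chi_n(i,j)$. The normal densities are
\[ \phi(x,y)=\frac{\sqrt3}{2\pi}e^{-x^2-xy-y^2}\quad\text{(models 15, 16)},\qquad \phi(x,y)=\frac1\pi e^{-(x+y)^2-y^2}\quad\text{(model 23)}. \]
Put $T_n(a,b)=\sum_{i,j\ge0}a^ib^j\,V(i+1,j+1)\,p_{n+3}(i+1,j+1)$ and $\nu=\deg V$. By Lemma~\ref{lem:llt},
\[ T_n(1,1)\sim n^{\nu/2}\iint_{x,y\ge0}V\phi\,dx\,dy. \]
Substitute $\zeta=x+e^{\mathrm{i}\pi/3}y$ if $\nu=3$, and $\zeta=x+(1+\mathrm{i})y$ if $\nu=4$. The quadrant becomes the sector $0\le\arg\zeta\le\pi/\nu$ and the density becomes $e^{-|\zeta|^2}/\pi$. The polynomial $V$ becomes $\frac{2}{3\sqrt3}\operatorname{Im}\zeta^3$ or $\frac14\operatorname{Im}\zeta^4$. In polar coordinates, the integral of $\operatorname{Im}\zeta^\nu$ against this density over the sector is $\Gamma(\nu/2)/(2\pi)$. Therefore
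\[ T_n(1,1)\sim\frac{\sqrt3}{18\sqrt\pi}\,n^{3/2}\quad\text{(models 15, 16)},\qquad T_n(1,1)\sim\frac{n^2}{8\pi}\quad\text{(model 23)}. \]
The entries of Table~\ref{tab:main} now follow from
\begin{equation}\label{eq:transfer}
c_n(a,b)=(1+o(1))\,|\mS|^n\,T_n(a,b)\times\begin{cases}27/n^3&\text{for models 15 and 16},\\ 64/n^4&\text{for model 23}.\end{cases}
\end{equation}
For models 15 and 23 this is immediate from Proposition~\ref{prop:sporadic}. For model 16 we use $T_{n+1}(a,b)\sim T_n(a,b)$, which holds by the estimate above and by those for $T_n$ in Section~\ref{sec:boundary}. Put $\ell_n=n^3c_n(a,b)/(6^nT_n(a,b))$. Proposition~\ref{prop:sporadic} gives $2\ell_n+(6+o(1))\ell_{n+1}\to216$. The $\ell_n$ are non-negative, hence bounded, and $\limsup|\ell_n-27|\le\frac13\limsup|\ell_n-27|$. So $\ell_n\to27$.

\section{Walks Returning to the Boundary}
\label{sec:boundary}

For the symmetric models, Proposition~\ref{prop:sym} with $b=0$ reads
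\[ c_n(1,0)=\bigl(\chi_n^1(0)+o(1)\bigr)\frac{L}{\pi}\cdot\frac{\mu^n}{n^2},\qquad
c_n(0,0)=\bigl(\chi_n(0,0)+o(1)\bigr)\frac{\xi L}{2\pi}\cdot\frac{\mu^n}{n^3}, \]
with the parameters of Table~\ref{tab:param}. For $b=1$, the periodic factor is the same for $a=0$ as for $a=1$, except in models 2 and 17. In all other cases, then,
\[ c_n(0,1)\sim\frac{\xi}{2n}\,c_n(1,1), \]
where $\xi$ is taken from Section~\ref{sec:pos} for models 9--14. Let $\delta_k$ be $1$ if $k$ divides $n$ and $0$ otherwise. Model 2 has the extra factor $\overline\chi^0_n=2\delta_2$. In model 17 the sum runs over $j\equiv n\bmod4$, so with $k=n\bmod 4$ the constant is
\[ \frac{16\sqrt2}{\pi}\sum_{l\ge0}(k+4l+1)\,2^{-k/2}4^{-l}=\frac{16\sqrt2}{\pi}\cdot\frac{12k+28}{9\cdot2^{k/2}}. \]

For the sporadic models we apply Lemma~\ref{lem:llt} on a half-line or at a point. For models 15 and 16,
\[ T_n(1,0)\sim T_n(0,1)\sim\sqrt n\int_0^\infty x^2\phi(x,0)\,dx=\frac{\sqrt{3n}}{8\sqrt\pi},\qquad
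T_n(0,0)=\bigl(\chi_n(0,0)+o(1)\bigr)\frac{\sqrt3}{\pi n}. \]
For model 23 we have $T_n(0,0)=(\delta_2+o(1))\,12/(\pi n)$ and
\[ T_n(1,0)\sim n\int_0^\infty x^3\phi(x,0)\,dx=\frac{n}{2\pi},\qquad
T_n(0,1)=(2\delta_2+o(1))\,n\int_0^\infty2y^3\phi(0,y)\,dy=(\delta_2+o(1))\frac{n}{2\pi}. \]
Together with~\eqref{eq:transfer}, these formulas give Table~\ref{tab:boundary}. Where a periodic constant vanishes, $\chi_n$ vanishes at every allowed endpoint, so the count is exactly zero.\footnote{Table~\ref{tab:boundary} agrees with Tables 2 and 3 of~\cite{MeWi16}, once a factor printed twice there in the entry for model 18 is removed.}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
\# & $c_n(0,1)$ & $c_n(1,0)$ & $c_n(0,0)$\\ \hline
1 & $\frac8\pi\frac{4^n}{n^2}$ & $\frac8\pi\frac{4^n}{n^2}$ & $\delta_2\frac{32}\pi\frac{4^n}{n^3}$\\
2 & $\delta_2\frac4\pi\frac{4^n}{n^2}$ & $\delta_2\frac4\pi\frac{4^n}{n^2}$ & $\delta_2\frac8\pi\frac{4^n}{n^3}$\\
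3 & $\frac{3\sqrt6}{2\pi}\frac{6^n}{n^2}$ & $\delta_2\frac{2\sqrt6}\pi\frac{6^n}{n^2}$ & $\delta_2\frac{3\sqrt6}\pi\frac{6^n}{n^3}$\\
4 & $\frac{32}{9\pi}\frac{8^n}{n^2}$ & $\frac{32}{9\pi}\frac{8^n}{n^2}$ & $\frac{128}{27\pi}\frac{8^n}{n^3}$\\ \hline
9 & $\frac{3\sqrt3}{4\sqrt\pi}\frac{3^n}{n^{3/2}}$ & $\delta_2\frac{4\sqrt2}\pi\frac{(2\sqrt2)^n}{n^2}$ & $\delta_4\frac{16\sqrt2}\pi\frac{(2\sqrt2)^n}{n^3}$\\
10 & $\frac{8}{3\sqrt\pi}\frac{4^n}{n^{3/2}}$ & $\delta_2\frac{4\sqrt3}\pi\frac{(2\sqrt3)^n}{n^2}$ & $\delta_2\frac{12\sqrt3}\pi\frac{(2\sqrt3)^n}{n^3}$\\
11 & $\frac{5\sqrt{10}}{16\sqrt\pi}\frac{5^n}{n^{3/2}}$ & $\frac{\sqrt2A^{3/2}}\pi\frac{(2A)^n}{n^2}$ & $\frac{2A^{3/2}}\pi\frac{(2A)^n}{n^3}$\\
12 & $\frac{5\sqrt{10}}{24\sqrt\pi}\frac{5^n}{n^{3/2}}$ & $\delta_2\frac{4\sqrt{30}}{5\pi}\frac{(2\sqrt6)^n}{n^2}$ & $\delta_2\frac{24\sqrt{30}}{25\pi}\frac{(2\sqrt6)^n}{n^3}$\\
13 & $\frac{\sqrt3}{\sqrt\pi}\frac{6^n}{n^{3/2}}$ & $\frac{2\sqrt3B^{3/2}}{3\pi}\frac{(2B)^n}{n^2}$ & $\frac{2B^{3/2}}\pi\frac{(2B)^n}{n^3}$\\
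14 & $\frac{7\sqrt{21}}{54\sqrt\pi}\frac{7^n}{n^{3/2}}$ & $\frac{(156+41\sqrt6)\omega}{285\pi}\frac{(2K)^n}{n^2}$ & $\frac{2(583+138\sqrt6)\omega}{1805\pi}\frac{(2K)^n}{n^3}$\\ \hline
17 & $\frac{\langle448\sqrt2,\,640,\,416\sqrt2,\,512\rangle}{9\pi}\frac{(2\sqrt2)^n}{n^3}$ & \multicolumn{2}{c|}{as for model 9}\\
18 & $\frac{\langle36\sqrt3,\,54\rangle}{\pi}\frac{(2\sqrt3)^n}{n^3}$ & \multicolumn{2}{c|}{as for model 10}\\
19 & $\frac{4A^{7/2}}{\pi}\frac{(2A)^n}{n^3}$ & \multicolumn{2}{c|}{as for model 11}\\
20 & $\frac{\langle72\sqrt{30}/5,\,864\sqrt5/25\rangle}{\pi}\frac{(2\sqrt6)^n}{n^3}$ & \multicolumn{2}{c|}{as for model 12}\\
21 & $\frac{3B^{7/2}}{2\pi}\frac{(2B)^n}{n^3}$ & \multicolumn{2}{c|}{as for model 13}\\
22 & $\frac{6(4571+1856\sqrt6)\omega}{1805\pi}\frac{(2K)^n}{n^3}$ & \multicolumn{2}{c|}{as for model 14}\\ \hline
15 & $\frac{27\sqrt3}{8\sqrt\pi}\frac{3^n}{n^{5/2}}$ & $\frac{27\sqrt3}{8\sqrt\pi}\frac{3^n}{n^{5/2}}$ & $\delta_3\frac{81\sqrt3}\pi\frac{3^n}{n^4}$\\
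16 & $\frac{27\sqrt3}{8\sqrt\pi}\frac{6^n}{n^{5/2}}$ & $\frac{27\sqrt3}{8\sqrt\pi}\frac{6^n}{n^{5/2}}$ & $\frac{27\sqrt3}\pi\frac{6^n}{n^4}$\\
23 & $\delta_2\frac{32}\pi\frac{4^n}{n^3}$ & $\frac{32}\pi\frac{4^n}{n^3}$ & $\delta_2\frac{768}\pi\frac{4^n}{n^5}$\\
\hline
\end{tabular}
\smallskip
\caption{Walks ending on the $y$-axis, on the $x$-axis, and at the origin.}
\label{tab:boundary}
\end{table}

\section{The Algebraic Models}
\label{sec:alg}

Let $C_k$ denote $C(1,1,t)$ for model $k$. The series $C_5,\dots,C_8$ are known~\cite{BoMi10,BoKa10}, and we rederive them to keep the proof self-contained. The method, including the relation~\eqref{eq:Phi} below, is the invariant method of~\cite{BBR21}. We phrase it through divisibility by the kernel, as in~\cite{Bo23}, and use critical points as in the quadratic method~\cite{BoJe06}.

\begin{prop}\label{prop:alg}
Let $W$ be the power series with $W=t(2+W^3)$, and let $Z=(1+2tC_8)^2$. Then
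\begin{align*}
(1+tC_5)^2&=\frac{4(1+W)}{(1-W)(2+W)^2}, & (1+tC_5)^2(1+tC_6)^2&=\frac{1+t}{1-3t},\\
(1+2tC_7)^4&=\frac{1+2t}{1-6t}, & \frac{(Z-1)(3Z+1)^3}{Z}&=\frac{256\,t}{(1-4t)^2}.
\end{align*}
\end{prop}

We first deduce the rest of Theorem~\ref{thm:main}. Each $C_k$ is analytic on $[0,1/|\mS|)$. So is $W$ on $[0,\frac13)$, as the inverse of $W\mapsto W/(2+W^3)$ on $[0,1)$. The identities therefore hold on these intervals. Let $\varepsilon=1-|\mS|t\downarrow0$. For models 5 and 6 we have $\varepsilon=(1-W)^2(2+W)/(2+W^3)\sim(1-W)^2$. For model 8 we have $Z\ge1$, so $Z\to\infty$ and $27Z^3\sim64\varepsilon^{-2}$. Hence
\[ C_5\sim2\sqrt2\,\varepsilon^{-1/4},\qquad C_6\sim\frac{3\sqrt3}{\sqrt2}\,\varepsilon^{-1/4},\qquad
C_7\sim\sqrt{6\sqrt3}\,\varepsilon^{-1/4},\qquad C_8\sim\frac{4}{\sqrt3}\,\varepsilon^{-1/3}. \]
The ratio $c_n(1,1)/|\mS|^n$ is the probability of staying in the quadrant for $n$ steps, so it is non-increasing. The Tauberian theorem now gives entries 5--8 of Table~\ref{tab:main}.

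To prove Proposition~\ref{prop:alg}, put $\mK=1/t-S$. Appending one step to a walk, and discarding the steps that leave the quadrant, gives
\begin{equation}\label{eq:kernel}
txy\,\mK\,C(x,y,t)=xy-M(x)-N(y).
\end{equation}
For models 5, 6 and 7, symmetry in $x$ and $y$ lets us take $N=M$, where $M(x)$ is respectively
\[ txC(x,0,t),\qquad tC(x,0,t)-\tfrac t2C(0,0,t),\qquad t(1+x)C(x,0,t)-\tfrac t2C(0,0,t). \]
For model 8, $M(x)=tC(x,0,t)$ and $N(y)=t(1+y)C(0,y,t)-tC(0,0,t)$.

We write $\equiv$ for congruence modulo $\mK$ in the ring $\mathbb{Q}[[x,y,t]][\ox,\oy,1/t]$. An element is \emph{regular} if it contains no negative power of $x$ or $y$. In the series we evaluate below, each coefficient in $t$ is a rational function with no pole at the point of evaluation.

\begin{lemma}\label{lem:inv}
If $\psi_1(x)$ and $\psi_2(y)$ are regular and $\psi_1(x)\equiv\psi_2(y)$, then both equal the same element of $\mathbb{Q}((t))$.
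\end{lemma}

\begin{proof}
Write $\psi_1(x)-\psi_2(y)=xy(1-tS)H$. The polynomial $xy(1-tS)$ is divisible by neither $x$ nor $y$, so $H$ is regular. If $H\neq0$, the lowest coefficient in $t$ on the right is a non-zero multiple of $xy$. But no monomial on the left involves both $x$ and $y$.
\end{proof}

\subsection{The Kreweras Models}
In this subsection, lists of three refer to models 5, 6 and 7 in order. Put $e_1=x+y+\ox\oy$ and $e_2=\ox+\oy+xy$, so that $S$ is $e_2$, $e_1$ or $e_1+e_2$. Both $x$ and $y$ are roots of $z^3-e_1z^2+e_2z-1$. Let $Q_\lambda(z)$ be this cubic with $(e_1,e_2)$ replaced by $(\lambda,1/t)$, $(1/t,\lambda)$ or $(1/t-\lambda,\lambda)$. Solving $Q_\lambda(z)=0$ for $\lambda$ gives $\lambda=I(z)$, where $I(z)$ is
\[ z+\oz/t-\oz^2,\qquad \oz+z/t-z^2,\qquad\text{or}\qquad\frac{\oz+z/t-z^2}{1+z}. \]
Since $S\equiv1/t$, both $I(x)$ and $I(y)$ are congruent to $e_1$ in model 5, and to $e_2$ in models 6 and 7.

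Put $F(x)=\ox+M(x)$, so that~\eqref{eq:kernel} reads $F(x)+F(y)=e_2-txy\mK C$. Let $J=2F-1/t$ in model 5, and $J=2F-I$ in models 6 and 7. Then $J(x)\equiv-J(y)$, and so $J(x)^2\equiv J(y)^2$. In model 5, $J=2\ox-1/t+O(x)$, so $J^2+4I$ is regular. In models 6 and 7, $I-\ox$ and $J-\ox$ are regular, so $J^2-I^2-\kappa I$ is regular for some $\kappa\in\mathbb{Q}((t))$. Lemma~\ref{lem:inv} gives
\begin{equation}\label{eq:JI}
J(x)^2=P_k(I(x))
\end{equation}
for model $k$. Here $P_k$ is a polynomial over $\mathbb{Q}((t))$ with leading term $-4\lambda$, $\lambda^2$ or $\lambda^2$.

The roots of $P_k$ come from zeros of $J$, which Hensel's lemma provides. In model 5, $txJ=2t-x+2txM(x)$ has a zero $x_0=2t+\cdots$, and $I(x_0)=1/(4t^2)+\cdots$. In models 6 and 7, setting $x=\tau\sqrt t$ gives $xJ=1-\tau^2+O(\sqrt t)$. So there are zeros $x_\pm=\pm\sqrt t+\cdots$, with $I(x_\pm)=\pm2/\sqrt t+\cdots$. These values of $I$ are all the roots of $P_k$, and they are simple. Differentiating~\eqref{eq:JI} then shows that $I'$ vanishes at each of these zeros. Hence, whenever $P_k(\lambda)=0$, the cubic $Q_\lambda$ has a double root and its discriminant
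\[ e_1^2e_2^2-4e_1^3-4e_2^3+18e_1e_2-27 \]
vanishes. For models 5 and 6 this discriminant is the same cubic in $\lambda$, with leading coefficient $-4$. We have found three distinct roots, so it equals $P_5(\lambda)P_6(\lambda)$. For model 7 it is a monic quartic invariant under $\lambda\mapsto1/t-\lambda$, so it equals $P_7(\lambda)P_7(1/t-\lambda)$.

Now set $x=y=1$ and let $\sigma=I(1)$, which is $1/t$, $1/t$ or $1/(2t)$. Then $2F(1)=3-(1-3/\sigma)C_k$ and $J(1)=2F(1)-\sigma$, so
\[ P_k(\sigma)=J(1)^2=(\sigma-3)^2(1+C_k/\sigma)^2. \]
At $\lambda=\sigma$ we have $e_1=e_2=\sigma$, and the discriminant is $(\sigma-3)^3(\sigma+1)$. This proves the second and third identities of Proposition~\ref{prop:alg}.

For the first, let $\lambda_0=I(x_0)$ in model 5, so that $Q_{\lambda_0}(z)=(z-x_0)^2(z-x_0^{-2})$. The coefficient of $z$ gives $1/t=x_0^2+2/x_0$, so $x_0=W$. Thus
\[ P_5(\sigma)=-4(1/t-\lambda_0)=-4Q_{\lambda_0}(1)=4(1-W)^3(1+W)/W^2. \]
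It remains to divide by the square of $\sigma-3=(1-W)^2(2+W)/W$.

\subsection{Gessel's Model}
Here $S=(1+y)(x+\ox\oy)$. Put $F(x)=\ox+M(x)$ and $G(y)=\frac{y}{t(1+y)}-N(y)$. Adding $y\mK/(1+y)$ to both sides of~\eqref{eq:kernel} gives
\begin{equation}\label{eq:FG}
G(y)-F(x)=y\mK\Bigl(txC+\frac1{1+y}\Bigr),
\end{equation}
so $F(x)\equiv G(y)$. Reducing the two sides of $(x+\ox)(xy+\ox\oy)=y+\oy-2+y(x+\ox\oy)^2$ gives
\[ I_1(x):=(x+\ox)(1/t-x-\ox)\ \equiv\ y+\oy-2+\frac{y}{t^2(1+y)^2}=:I_2(y). \]
Since $FI_1+F^3$ has at most a double pole at $x=0$, we can choose $\kappa_1,\kappa_2\in\mathbb{Q}((t))$ making $FI_1+F^3-\kappa_1F^2-\kappa_2F$ regular. The same expression in $G$ and $I_2$ is regular because $G(0)=0$. By Lemma~\ref{lem:inv} both equal some $\kappa_3\in\mathbb{Q}((t))$, that is,
\begin{equation}\label{eq:Phi}
I_1=\Phi(F),\qquad I_2=\Phi(G),\qquad\text{where }\ \Phi(z)=-z^2+\kappa_1z+\kappa_2+\kappa_3/z.
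\end{equation}

Now $I_1'(\pm1)=I_2'(1)=0$, while $F'(\pm1)=-1+O(t)$ and $G'(1)=1/(4t)+O(t)$ are non-zero. So $\Phi'$ vanishes at
\[ p=F(1)=1+O(t),\qquad q=F(-1)=-1+O(t),\qquad r=G(1)=1/(2t)+O(t). \]
These are therefore the three roots of $2z^3-\kappa_1z^2+\kappa_3$. It follows that $\kappa_1=2(p+q+r)$, $\kappa_3=-2pqr$ and $q=-pr/(p+r)$. Hence
\[ \Phi(r)-\Phi(p)=(r-p)(p+r+4q)=\frac{(r-p)^3}{r+p}, \]
and likewise for the pair $p,q$. By~\eqref{eq:Phi}, the values of $\Phi$ at $p,q,r$ are $2/t-4$, $-2/t-4$ and $1/(4t^2)$. With $h=(1-4t)/(2t)$, we obtain
\[ \frac{(r-p)^3}{r+p}=h^2,\qquad\qquad \frac4t=\frac{(p-q)^3}{p+q}=\frac{p\,(p+2r)^3}{(p+r)^2}. \]
At $x=y=1$, Equation~\eqref{eq:FG} gives $r-p=h(1+2tC_8)$, so $(r-p)^2=h^2Z$. The first relation becomes $r+p=Z(r-p)$. Thus $2p=(Z-1)(r-p)$ and $2(p+2r)=(3Z+1)(r-p)$, and the second relation becomes
\[ \frac4t=\frac{h^2(Z-1)(3Z+1)^3}{16Z}. \]
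This is the last identity of Proposition~\ref{prop:alg}, and the proof of Theorem~\ref{thm:main} is complete. \qed

\section{Conclusion}
\label{sec:conc}

For the 19 transcendental models, each feature of the asymptotics has a direct source. The exponential growth comes from the change of measure, the power of $n$ from the ballot factors and Gaussian moments, and the periodicity from the lattice $\Lambda$. Propositions~\ref{prop:ballot} and~\ref{prop:sym} also hold, with the same proofs, for positive step weights that are symmetric over the $y$-axis. The case $u=d$ uses no second symmetry, so it recovers the planar case of the zero drift theorem of Kroitor and Melczer~\cite{KrMe24}. We have obtained only the dominant terms, which are what Theorem~\ref{thm:main} asserts. For expansions to higher order, the analytic methods of~\cite{MeWi19,KrMe24} remain the natural tool.

\end{document}
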